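\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mb}{\boldsymbol}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\event}{\mathcal E}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of Complete Dictionary Recovery over the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the recovery of an invertible matrix $\mb A_0\in\R^{n\times n}$ from $\mb Y=\mb A_0\mb X_0$, where $\mb X_0\in\R^{n\times p}$ is Bernoulli--Gaussian with rate $\theta<1/3$. Sun, Qu and Wright proved that trust-region minimization of a $\log\cosh$ objective over the sphere, followed by linear programming and deflation, finds both factors exactly in polynomial time. We give a short, self-contained proof of their theorem, for the same pipeline and under weaker hypotheses. In particular, the number of samples no longer depends on the condition number of $\mb A_0$.

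The proof rests on the fact that the expected objective is strongly concave in the squared coordinates. Through every point far from the targets there is therefore an explicit curve along which the objective is concave, and one of the two directions along it descends. A single concentration estimate carries this over to finite samples, and also handles preconditioning, deflation and rounding.
\end{abstract}

\section{Introduction}
Suppose we observe only the product $\mb Y=\mb A_0\mb X_0$ of an invertible dictionary $\mb A_0\in\R^{n\times n}$ and a sparse random matrix $\mb X_0\in\R^{n\times p}$. Can the factors be found efficiently, even when a constant fraction of the entries of $\mb X_0$ are nonzero? Sun, Qu and Wright~\cite{SQW} showed that they can, by optimizing a nonconvex problem from an arbitrary starting point. Our purpose is to give a short proof of that result.

\subsection{The Analytic Challenge}
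The rows of $\mb X_0$ are sparse vectors in the row space of $\mb Y$. To find one, \cite{SQW} minimizes
\begin{equation}\label{eq:obj}
f(\mb q;\wh{\mb Y})\doteq\frac1p\sum_{k=1}^p h(\mb q^*\wh{\mb y}_k)
\quad\text{over } \|\mb q\|=1,
\qquad h(t)\doteq\mu\log\cosh(t/\mu),
\end{equation}
where $\wh{\mb Y}=[\wh{\mb y}_1,\dots,\wh{\mb y}_p]$ is $\mb Y$ or a preconditioned version of it. A trust-region method (TRM) supplies an approximate solution, and a linear program (LP) rounds it to an exact one. The search then restarts in the orthogonal complement of the solutions found so far.

The original analysis divides the sphere into regions of strong convexity, large gradient and negative curvature. Each region needs its own expectation, concentration and Lipschitz estimates. The TRM is then followed through the three regions, and further perturbation arguments treat preconditioning and deflation. We will not need this division.

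\subsection{Dictionary Recovery and the Result}
As in~\cite{SQW}, the entries of $\mb X_0$ are independent with law $\mathrm{BG}(\theta)$: each is the product of a $\mathrm{Ber}(\theta)$ variable and an independent standard Gaussian. Recovery is up to permutation and scaling of the rows of $\mb X_0$, with the inverse change to the columns of $\mb A_0$. We treat two cases together, and distinguish them by an exponent $\nu$:
\begin{itemize}
\item \emph{Orthogonal case} ($\nu=1$): $\mb A_0$ is orthogonal and $\wh{\mb Y}=\mb Y$.
\item \emph{Complete case} ($\nu=2$): $\mb A_0$ is invertible and $\wh{\mb Y}=\sqrt{p\theta}\,(\mb Y\mb Y^*)^{-1/2}\mb Y$.
\end{itemize}

\begin{theorem}[Informal statement]
Let $\theta\in(0,1/3)$ and $\mu\in(0,1]$. With probability at least $1-2p^{-6}$, the pipeline of~\cite{SQW} recovers $\mb A_0$ and $\mb X_0$ exactly in polynomial time, provided that
\begin{equation}\label{eq:sample}
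p\ \ge\ \frac{Cn^3\log p}{\theta\mu^{2\nu}}
\end{equation}
for a sufficiently large numerical constant $C$.
\end{theorem}

Theorem~\ref{thm:main} is the precise statement. It contains both main theorems of~\cite{SQW} (Theorems 4.1 and 4.3 there), as we check in Corollary~\ref{cor:sqw}. For complete dictionaries and constant $\theta$, the bound of~\cite{SQW} asks for at least $n^9\kappa^8$ samples, where $\kappa$ is the condition number of $\mb A_0$. With $\mu=1$, condition~\eqref{eq:sample} asks for $O(n^3\log n)$.

\subsection{Main Ingredients}
\paragraph{Concavity in the squared coordinates.}
Given the support of a Bernoulli--Gaussian vector $\mb x$, the variable $\mb w^*\mb x$ is Gaussian, with variance linear in $(w_1^2,\dots,w_n^2)$. The mean of $h$ under a centered Gaussian is a strongly concave function of the variance. Hence the expected objective is concave along any curve on which the $w_i^2$ move linearly.

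\paragraph{Descent is all that the pipeline needs.}
A TRM step does almost as well as the best point in its trust region. It therefore makes progress wherever such a curve exists, whatever the size of the gradient. We construct a curve through every point outside small caps of constant radius around the targets. Inside those caps the LP already succeeds, so convergence to a local minimizer plays no role.

\paragraph{One change of coordinates.}
Preconditioning removes $\mb A_0$ exactly, up to a rotation. Every stage of deflation is then a small linear perturbation of the problem with $\mb A_0=\mb I$, restricted to a coordinate subspace.

\subsection{Earlier Work and Connections}
\paragraph{Provable dictionary learning.}
Spielman, Wang and Wright~\cite{SWW} recovered complete dictionaries by linear programming when $\theta=O(n^{-1/2})$. The closest work is~\cite{SQW}, with its journal version~\cite{SQWj}. Besides the pipeline, we take two elementary devices from it and reprove them: the comparison~\eqref{eq:compare} of a TRM step with any point of the trust region, and the splitting of the LP objective along the support of a row, which goes back to~\cite{QSW}.

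Later analyses on the sphere treat orthogonal dictionaries and random initialization. Gilboa, Buchanan and Wright~\cite{GBW} study gradient descent on~\eqref{eq:obj}. Bai, Jiang and Sun~\cite{BJS} simplify the expectation calculations by using the $\ell^1$ objective, whose mean is proportional to the expected norm of a random subvector. In exchange they need uniform convergence of subdifferentials, and about $n^4/\theta^2$ samples. Their local gradient inequality was recently rederived in a general framework~\cite{WZD}.

\paragraph{Moment methods.}
Linear sparsity can also be reached by tensor decomposition~\cite{MSS,SS}. For $\ell^4$ maximization, \cite{ZYLWM} shows that global maximizers are close to the dictionary and analyzes local convergence. These results concern other algorithms. With a quartic objective the counterpart of Lemma~\ref{lem:concave} below is immediate, but that lemma takes only a few lines. Concentration (with heavier tails), preconditioning and a rounding step are still needed for exact recovery.

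\paragraph{Hidden convexity and independent component analysis (ICA).}
Convexity in the squared coordinates is a known principle. Belkin, Rademacher and Voss~\cite{BRV} use it to recover a basis from a sum of functions of single coordinates, a form that our expected objective does not have. The squaring map from the sphere to the simplex is studied in~\cite{LMY,LKB}. Conditioning on the variances to exploit concavity in squared weights is standard for Gaussian mixtures~\cite{ENT}, and related conditions on contrasts appear in ICA~\cite{PKM}. That whitening removes the mixing matrix is an instance of equivariance~\cite{CL}. Our contribution is the quantitative descent curve of Theorem~\ref{thm:geometry}, and the observation that it suffices for the entire pipeline.

\subsection{Notation and Organization}
We write $(\cdot)^*$ for the transpose, $\|\cdot\|$ for the Euclidean or operator norm, and $\R^J$ for the span of the basis vectors $\mb e_i$ with $i\in J\subseteq[n]$. The columns of $\mb X_0$ are $\mb x_1,\dots,\mb x_p$. A generic column is $\mb x$, with Bernoulli factors $\Omega_1,\dots,\Omega_n$, and $Z$ is a standard Gaussian. Throughout, $n\ge2$, $p\ge3$, $\theta\in(0,1/3)$, $\mu\in(0,1]$, and~\eqref{eq:sample} holds. We fix
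\begin{equation}\label{eq:const}
\delta\doteq10^{-5},\qquad
\lambda\doteq\frac{\delta^2\theta}{100n},\qquad
\beta\doteq\frac{\lambda\mu^\nu}{120\,\theta},\qquad
R\doteq4\sqrt{n\log p}.
\end{equation}
These are, respectively, the size of the caps, the curvature of the descent curve, the sampling accuracy and a bound on the columns.

Sections~\ref{sec:geo} and~\ref{sec:trm} state the results on the landscape and the TRM. Section~\ref{sec:main} deduces the main theorem, and Section~\ref{sec:disc} discusses its scope. The remaining proofs are in Sections~\ref{sec:pfgeo}--\ref{sec:pflp}. The only results we quote are two textbook facts, stated in Appendix~\ref{app}.

\section{The Function Landscape in Squared Coordinates}\label{sec:geo}
When $\mb X_0$ has rank $n$, we have $\wh{\mb Y}=\mb T\mb X_0$ with $\mb T$ invertible. The \emph{targets} $\mb q_i\doteq(\mb T^*)^{-1}\mb e_i$ satisfy $\mb q_i^*\wh{\mb Y}=\mb e_i^*\mb X_0$. If $J$ indexes the rows not yet found, deflation searches the unit sphere of
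\[
V_J\doteq\{\mb q_i:i\notin J\}^\perp .
\]

\subsection{Main Geometric Theorem}
\begin{theorem}[Descent away from the targets]\label{thm:geometry}
On an event $\event$ of probability at least $1-2p^{-6}$, the matrix $\mb X_0$ has rank $n$, and for every nonempty $J\subseteq[n]$ there is a linear isometry $\mb U$ from $\R^J$ onto $V_J$ such that
\[
g(\mb z)\doteq f(\mb U\mb z;\wh{\mb Y})
\]
has the following property. If $\mb z\in\R^J$ is a unit vector with $\|\mb z\|_\infty^2\le1-\delta$, and $0<\Delta\le1/2$, then some unit vector $\mb z'\in\R^J$ within geodesic distance $\Delta$ of $\mb z$ satisfies
\[
g(\mb z')\le g(\mb z)-\lambda\Delta^2/2 .
\]
\end{theorem}

\subsection{Technical Lemmas and Proof Ideas}
Put $f_0(\mb w)\doteq f(\mb w;\mb X_0)$ and $F(\mb w)\doteq\E f_0(\mb w)$ for $\mb w\in\R^n$. Given $\Omega$, the variable $\mb w^*\mb x$ is a centered Gaussian with variance $S_{\mb w}\doteq\sum_i\Omega_iw_i^2$. Hence
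\begin{equation}\label{eq:F}
F(\mb w)=\E\,\psi(S_{\mb w}),\qquad \psi(s)\doteq\E\,h(\sqrt s\,Z).
\end{equation}

\begin{lemma}[Concavity]\label{lem:concave}
We have $\psi''(s)\le-1/50$ for $0<s\le1$.
\end{lemma}

The next lemma defines $\event$. All later arguments are deterministic on this event.

\begin{lemma}[Concentration]\label{lem:conc}
The following event $\event$ has probability at least $1-2p^{-6}$. We have $\max_k\|\mb x_k\|\le R$, and for all $\|\mb w\|\le2$, $\|\mb v\|=1$ and $i\in[n]$, each of the functions
\[
\phi_{\mb w,\mb v}(\mb x)\doteq\sech^2(\mb w^*\mb x/\mu)\,(\mb v^*\mb x)^2,
\qquad
\chi_{i,\mb v}(\mb x)\doteq(1-2\cdot\mathbf 1_{x_i\ne0})\,|\mb v^*\mb x|
\]
has its average over $\mb x_1,\dots,\mb x_p$ within $\beta\theta$ of its expectation.
\end{lemma}

The functions $\chi$ are used for rounding. Since $h''(t)=\mu^{-1}\sech^2(t/\mu)$, the bound for the functions $\phi$ says that
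\begin{equation}\label{eq:hess}
\|\nabla^2f_0(\mb w)-\nabla^2F(\mb w)\|\le\beta\theta/\mu\qquad(\|\mb w\|\le2).
\end{equation}
At $\mb w=\mb 0$ this is a covariance estimate, which shows in particular that $\mb X_0$ has rank $n$:
\begin{equation}\label{eq:cov}
\|\mb\Sigma-\mb I\|\le\beta,\qquad \mb\Sigma\doteq\mb X_0\mb X_0^*/(p\theta).
\end{equation}
The last lemma defines $\mb U$, and uses only~\eqref{eq:cov}.

\begin{lemma}[Preconditioning and deflation]\label{lem:coord}
On $\event$, for every nonempty $J$ there is a linear isometry $\mb U$ from $\R^J$ onto $V_J$ with
\[
\|\mb T^*\mb U\mb z-\mb z\|\le3\beta\|\mb z\|,\qquad
\|\mb T^{-1}\mb U\mb z-\mb z\|\le3\beta\|\mb z\|\qquad(\mb z\in\R^J).
\]
In the orthogonal case both left sides vanish.
\end{lemma}

Thus $g(\mb z)=f_0(\mb T^*\mb U\mb z)$ is close to $F(\mb z)$, together with two derivatives, and inherits its concavity along suitable curves. See Section~\ref{sec:pfgeo} for the proofs.

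\section{Approaching One Target via the Trust-Region Method}\label{sec:trm}
\subsection{The Algorithm over the Sphere}
We use the method analyzed in~\cite{SQW}, which has a fixed radius $\Delta$. At a unit vector $\mb z$, it picks a minimizer $\mb\xi_\star$ of
\[
\wh g(\mb\xi)\doteq g(\mb z)+\ip{\nabla g(\mb z)}{\mb\xi}
+\tfrac12\mb\xi^*\big(\nabla^2g(\mb z)-\ip{\nabla g(\mb z)}{\mb z}\mb I\big)\mb\xi
\quad\text{over }\ \mb\xi\perp\mb z,\ \|\mb\xi\|\le\Delta .
\]
It then moves to $\mb z^+\doteq\exp_{\mb z}(\mb\xi_\star)$, where $\exp_{\mb z}(\mb\xi)\doteq\mb z\cos\|\mb\xi\|+\mb\xi\sin\|\mb\xi\|/\|\mb\xi\|$. The model $\wh g$ is the second-order Taylor polynomial of $g\circ\exp_{\mb z}$. The method commutes with linear isometries, so running it on $g$ is the same as running it on $f(\cdot\,;\wh{\mb Y})$ in any orthonormal basis of $V_J$.

\subsection{Main Convergence Result}
Put $\tau\doteq\lambda\Delta^2/4$, and call $\mb z$ \emph{stalled} if $g(\mb z^+)>g(\mb z)-\tau$. The algorithm can test this condition.

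\begin{theorem}[The TRM reaches a cap]\label{thm:trm}
Suppose that
\begin{equation}\label{eq:radius}
0<\Delta\le\frac{c\,\mu^2}{n^{3/2}\sqrt{\log p}},\qquad c\doteq\frac{\delta^2}{3200}.
\end{equation}
On $\event$, the following hold for every nonempty $J$ and every initialization.
\begin{enumerate}
\item[(a)] The TRM reaches a stalled iterate within $1/\tau$ steps, and every stalled $\mb z$ has $\|\mb z\|_\infty^2>1-\delta$.
\item[(b)] Every iterate $\mb z$ after the first stalled one has $\|\mb z\|_\infty^2\ge0.99$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:pftrm}. Part~(a) is enough for recovery. Part~(b) only serves to show that running the method longer, for instance for a prescribed number of steps, does no harm.

\section{The Full Pipeline and Main Results}\label{sec:main}
The pipeline of~\cite{SQW} starts with $V=\R^n$ and repeats the following steps $n$ times.
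\begin{enumerate}
\item \textbf{Trust region.} Run the TRM for~\eqref{eq:obj} on the unit sphere of $V$, from any starting point. Let $\mb r$ be the first stalled iterate, or any later iterate.
\item \textbf{Rounding.} Solve the linear program
\begin{equation}\label{eq:lp}
\text{minimize }\ \|\mb q^*\wh{\mb Y}\|_1\quad\text{over }\mb q\in\R^n\text{ with }\ip{\mb r}{\mb q}=1 .
\end{equation}
Normalize the solution $\mb q$, and append $\mb q^*\wh{\mb Y}$ as a row of $\wh{\mb X}$.
\item \textbf{Deflation.} Replace $V$ by $V\cap\mb q^\perp$.
\end{enumerate}
It returns $\wh{\mb X}$ and $\wh{\mb A}\doteq\mb Y\wh{\mb X}^*(\wh{\mb X}\wh{\mb X}^*)^{-1}$. As in~\cite{SQW}, trust-region subproblems, linear programs and matrix factorizations count as polynomial-time operations performed exactly.

\begin{theorem}[Main theorem: orthogonal and complete dictionaries]\label{thm:main}
Let $\theta\in(0,1/3)$ and $\mu\in(0,1]$, and assume~\eqref{eq:sample} and~\eqref{eq:radius}. With probability at least $1-2p^{-6}$, simultaneously for all initializations,
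\[
\wh{\mb X}=\mb D\mb\Pi\mb X_0,\qquad \wh{\mb A}=\mb A_0(\mb D\mb\Pi)^{-1},
\]
where $\mb\Pi$ is a permutation matrix and $\mb D$ is an invertible diagonal matrix. In the orthogonal case the diagonal entries of $\mb D$ are $\pm1$. It suffices to solve $n$ linear programs and $O(n^2/(\theta\Delta^2))$ trust-region subproblems, so the running time is polynomial for any inverse-polynomial $\Delta$.
\end{theorem}

We need one more lemma, proved in Section~\ref{sec:pflp}.

\begin{lemma}[LP rounding]\label{lem:lp}
On $\event$, if $\mb T^{-1}\mb r$ is at distance less than $1/5$ from $\mb e_i$ or $-\mb e_i$, then~\eqref{eq:lp} has a unique solution, which is a nonzero multiple of $\mb q_i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on $\event$. Suppose the earlier rounds have produced nonzero multiples of the $\mb q_i$ with $i\notin J$, so that $V=V_J$. By Theorem~\ref{thm:trm}, $\mb r=\mb U\mb z$ with $z_i^2\ge0.99$ for some $i\in J$. The distance from $\mb z$ to one of $\pm\mb e_i$ is then $\sqrt{2-2|z_i|}\le\sqrt{0.02}<0.15$. By Lemma~\ref{lem:coord}, the distance from $\mb T^{-1}\mb r$ to the same vector is below $0.15+3\beta<1/5$. By Lemma~\ref{lem:lp}, this round produces a nonzero multiple of $\mb q_i$, and $J$ loses the element $i$.

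After $n$ rounds we have $\wh{\mb X}=\mb D\mb\Pi\mb X_0$. The formula for $\wh{\mb A}$ follows because $\mb X_0$ has rank $n$. In the orthogonal case the $\mb q_i$ are unit vectors, so $\mb D$ consists of signs. Each round needs at most $1+1/\tau=O(n/(\theta\Delta^2))$ subproblems.
\end{proof}

In~\cite{SQW}, the output of Step~1 is described as a point within a small distance $\mu$ of a local minimizer. The proof covers that description too. By Theorem~\ref{thm:geometry}, every local minimizer of $g$ on the sphere is within $\sqrt{2\delta}$ of some $\pm\mb e_i$ with $i\in J$. Any $\mb z$ within $1/10$ of it is therefore within $0.15$ of that vector.

\begin{corollary}[Theorems 4.1 and 4.3 of~\cite{SQW}]\label{cor:sqw}
There are numerical constants $c',C'>0$ for which the conclusion of Theorem~\ref{thm:main} holds whenever $\theta\in(0,1/3)$,
\[
0<\mu<c'\min\Big\{\frac\theta n,\frac1{n^{5/4}}\Big\},\qquad
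0<\Delta\le c'\min\Big\{\frac{\theta\mu^2}{n^{5/2}\log^{5/2}(np)},\frac{\theta^3\mu}{n^{7/2}\log^{7/2}(np)}\Big\},
\]
and, in the orthogonal and complete cases respectively,
\[
p\ge\frac{C'n^3}{\mu^2\theta^2}\log\frac n{\mu\theta},\qquad
p\ge\frac{C'}\theta\max\Big\{\frac{n^4}{\mu^4},\frac{n^5}{\mu^2}\Big\}\kappa^8\log^4\frac{\kappa n}{\mu\theta}.
\]
\end{corollary}
\begin{proof}
Taking $c'=c$ gives $\mu\le1$ and~\eqref{eq:radius}. Put $a=n^3/(\theta\mu^{2\nu})$, so that $1\le\log a\le4\log\frac n{\mu\theta}$. Either bound on $p$ gives $p\ge Ka\log a$ with $K=C'/4$. Since $t/\log t$ increases for $t\ge e$, we get $p/\log p\ge aK/(2+\log K)$. This implies~\eqref{eq:sample} when $C'$ is large.
\end{proof}

\section{Discussion}\label{sec:disc}
The argument shows why $\mu$ need not be small: the search uses the concavity of $\psi$, while exactness comes from the LP. We have not optimized the constants or the power of $n$.

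On the way to their main theorems, the authors of~\cite{SQW} establish finer facts: there are exactly $2n$ local minimizers, and the TRM converges to one of them quadratically. These facts are not part of the recovery theorems, and we neither use nor reprove them.

\section{Proofs for the Function Landscape}\label{sec:pfgeo}
The function $h$ is even and convex, with $h(0)=0$, $h'(t)=\tanh(t/\mu)$ and $h'''(t)=-2\mu^{-2}\sech^2(t/\mu)\tanh(t/\mu)$. Hence
\begin{equation}\label{eq:h}
0\le h(t)\le|t|,\qquad |h'(t)|\le|t|/\mu,\qquad 0\le h''\le1/\mu,\qquad |h'''|\le1/\mu^2 .
\end{equation}
For a unit vector $\mb v$ we have $0\le S_{\mb v}\le1$ and $\E S_{\mb v}=\theta$. From $\E|\mb v^*\mb x|^m=\E S_{\mb v}^{m/2}\,\E|Z|^m$ we obtain
\begin{equation}\label{eq:mom}
\E|\mb v^*\mb x|\ge\theta\sqrt{2/\pi},\qquad
\E|\mb v^*\mb x|^m\le\theta\,\E|Z|^m\quad(m\ge2).
\end{equation}

\subsection{Proofs of the Technical Lemmas}
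\begin{proof}[Proof of Lemma~\ref{lem:concave}]
Since $h',h'',h'''$ are bounded, we may differentiate under the expectation. Gaussian integration by parts gives
\[
\psi'(s)=\frac{\E[Zh'(\sqrt sZ)]}{2\sqrt s}=\frac12\E\,h''(\sqrt sZ),
\qquad\text{so}\qquad
\psi''(s)=\frac{\E[Zh'''(\sqrt sZ)]}{4\sqrt s}.
\]
The last integrand is never positive. For $|t|\le1$ we have $2\sech^2(t)|\tanh t|\ge2\sech^2(1)\tanh(1)|t|\ge|t|/2$. So on $\{|Z|\le\mu\}$ the integrand is at most $-\sqrt sZ^2/(2\mu^3)$. The Gaussian density is at least $1/\sqrt{2\pi e}$ there, and therefore
\[
\psi''(s)\le-\frac1{8\mu^3\sqrt{2\pi e}}\int_{-\mu}^{\mu}t^2\,dt=-\frac1{12\sqrt{2\pi e}}\le-\frac1{50}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
By~\eqref{eq:const}, condition~\eqref{eq:sample} reads $p\theta\beta^2\ge Kn\log p$, where $K$ is a fixed multiple of $C$. For large $K$ it implies $R\le\sqrt p$, $1/\mu\le\sqrt p$ and $\beta\theta\ge12/p$. With probability at least $1-np\cdot p^{-8}\ge1-p^{-6}$, all entries of $\mb X_0$ have magnitude at most $4\sqrt{\log p}$, and then $\max_k\|\mb x_k\|\le R$.

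By~\eqref{eq:mom}, for $m\ge2$ each function $\phi$ or $\chi$ has $m$th absolute moment at most $\theta\,\E Z^{2m}\le\theta2^mm!$. Apply Lemma~\ref{lem:bern} with $\sigma^2=8\theta$ and $b=2$. The average of the function deviates from its expectation by more than $\beta\theta/2$ with probability at most $2\exp(-p\theta\beta^2/72)\le2p^{-Kn/72}$. Let $\mb w$ and $\mb v$ range over $p^{-4}$-nets of their domains. By Lemma~\ref{lem:net} this gives at most $(n+1)(5p^4)^{2n}\le p^{11n}$ functions. For large $K$, all their deviations are at most $\beta\theta/2$ with probability at least $1-p^{-6}$.

Moving $\mb w$ and $\mb v$ to the nearest net points changes $\phi(\mb x)$ by at most $p^{-4}(\|\mb x\|^3/\mu+2\|\mb x\|^2)$, and $\chi(\mb x)$ by at most $p^{-4}\|\mb x\|$. We have $\|\mb x_k\|\le R$ and $\E\|\mb x\|^4\le3n^2\le R^4$. So the average and the expectation each change by at most $3R^3/(\mu p^4)\le3p^{-2}\le\beta\theta/4$.
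\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coord}]
Let $\mb B=\mb I$ in the orthogonal case and $\mb B=\mb\Sigma^{-1/2}$ in the complete case. By~\eqref{eq:cov}, $\|\mb B^{\pm1}-\mb I\|\le\beta$. The matrix $\mb Q\doteq\mb T\mb B^{-1}$ is orthogonal. In the first case it is $\mb A_0$, and in the second
\[
\mb Q=(\mb A_0\mb\Sigma\mb A_0^*)^{-1/2}\mb A_0\mb\Sigma^{1/2},\qquad\text{so that}\quad\mb Q\mb Q^*=\mb I .
\]
Since $\ip{\mb q_i}{\mb T\mb e_j}=\ip{\mb e_i}{\mb e_j}$, we have $V_J=\mb T\R^J=\mb Q\mb B\R^J$.

Write the restriction of $\mb B$ to $\R^J$ in polar form $\mb W\mb P$. Here $\mb W$ is an isometry from $\R^J$ onto $\mb B\R^J$, and $\mb P$ is symmetric on $\R^J$ with eigenvalues in $[1-\beta,1+\beta]$. Then $\|\mb W\mb z-\mb B\mb z\|\le\beta\|\mb z\|$. Hence $\|\mb W\mb z-\mb z\|\le2\beta\|\mb z\|$ and $\|\mb B^{\pm1}\mb W\mb z-\mb z\|\le3\beta\|\mb z\|$. Take $\mb U=\mb Q\mb W$, for which $\mb T^*\mb U=\mb B\mb W$ and $\mb T^{-1}\mb U=\mb B^{-1}\mb W$. If $\mb B=\mb I$, then $\mb W\mb z=\mb z$.
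\end{proof}

\subsection{Proof of Theorem~\ref{thm:geometry}}
\paragraph{Comparing $g$ with $F$.}
By~\eqref{eq:h}, \eqref{eq:mom}, H\"older's inequality and $\E|Z|^3\le2$, the Hessian $\nabla^2F(\mb w)=\E[h''(\mb w^*\mb x)\mb x\mb x^*]$ has norm at most $\theta/\mu$ and is $2\theta/\mu^2$-Lipschitz in $\mb w$. Put $\mb M=\mb T^*\mb U$, so that $\|\mb M\|\le1+3\beta\le2$. For $\mb z,\mb v\in\R^J$ with $\|\mb z\|\le1$ and $\|\mb v\|=1$,
\[
\mb v^*\nabla^2g(\mb z)\mb v=(\mb M\mb v)^*\,\nabla^2f_0(\mb M\mb z)\,(\mb M\mb v).
\]
Replace $f_0$ by $F$, then $\mb M\mb v$ by $\mb v$, then $\mb M\mb z$ by $\mb z$. By~\eqref{eq:hess} and Lemma~\ref{lem:coord}, the three errors are at most $4\beta\theta/\mu$, $9\beta\theta/\mu$ and $6\beta\theta/\mu^2$. The last two vanish in the orthogonal case, so the total is at most $19\beta\theta/\mu^\nu\le\lambda/6$. Both $g$ and $F$ vanish at the origin, along with their gradients. Regarding $F$ as a function on $\R^J$ and integrating from the origin, we get
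\begin{equation}\label{eq:close}
|g-F|,\quad\|\nabla(g-F)\|,\quad\|\nabla^2(g-F)\|\ \le\ \lambda/6
\qquad\text{on the unit ball of }\R^J .
\end{equation}

\paragraph{The curve.}
Let $\|\mb z\|=1$ and $\|\mb z\|_\infty^2\le1-\delta$. There is a set $I\subset J$ whose mass $m\doteq\sum_{i\in I}z_i^2$ lies in $[\delta,1-\delta]$. Indeed, take a single index if some $z_i^2\ge\delta$, and otherwise add indices until the mass first reaches $\delta$. Put $a_i=1-m$ for $i\in I$ and $a_i=-m$ otherwise. Then
\[
\sum_iz_i^2a_i=0,\qquad\sum_iz_i^2|a_i|=2m(1-m)\ge\delta .
\]
Define
\[
\gamma_i(t)\doteq z_i\sqrt{1+ta_i}\qquad(|t|\le1/2).
\]
The curve $\mb\gamma$ lies on the unit sphere of $\R^J$ and has $\mb\gamma(0)=\mb z$. Since $|a_i|\le1$, it satisfies $\|\mb\gamma'\|\le1$ and $\|\mb\gamma''\|\le1$.

\paragraph{Concavity along the curve.}
We have $S_{\mb\gamma(t)}=S_{\mb z}+tL$ with $L\doteq\sum_i\Omega_iz_i^2a_i$. For each value of $\Omega$, either $S_{\mb z}=L=0$, or $S_{\mb\gamma(t)}\in(0,1]$ for all $|t|\le1/2$. So~\eqref{eq:F}, Lemma~\ref{lem:concave} and the Cauchy--Schwarz inequality give
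\[
(F\circ\mb\gamma)''\le-\frac{\E L^2}{50}\le-\frac{\Var L}{50}
=-\frac{\theta(1-\theta)}{50}\sum_iz_i^4a_i^2\le-\frac{\theta\delta^2}{75n}=-\frac{4\lambda}3 .
\]
By~\eqref{eq:close} and the chain rule, $|((g-F)\circ\mb\gamma)''|\le\lambda/3$. Thus $(g\circ\mb\gamma)''\le-\lambda$ on $[-1/2,1/2]$, and
\[
\tfrac12\big[g(\mb\gamma(\Delta))+g(\mb\gamma(-\Delta))\big]\le g(\mb z)-\lambda\Delta^2/2 .
\]
Both points $\mb\gamma(\pm\Delta)$ are within geodesic distance $\Delta$ of $\mb z$. Take $\mb z'$ to be the better one.\qed

\section{Proof of Convergence of the Trust-Region Method}\label{sec:pftrm}
\begin{proof}[Proof of Theorem~\ref{thm:trm}(a)]
Write $g(\mb z)=\frac1p\sum_kh(\mb z^*\mb u_k)$ with $\mb u_k\doteq\mb M^*\mb x_k$. Then $\|\mb u_k\|\le2R$, and by~\eqref{eq:cov} every unit vector $\mb v\in\R^J$ satisfies
\begin{equation}\label{eq:second}
\frac1p\sum_k(\mb v^*\mb u_k)^2\le\theta(1+\beta)(1+3\beta)^2\le2\theta .
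\end{equation}
In particular, $0\le g\le\sqrt{2\theta}\le1$ on the sphere.

Let $\mb z(t)$ be a great circle of unit speed, and put $s(t)=\mb z(t)^*\mb u_k$. Since $s''=-s$, the bounds~\eqref{eq:h} give
\[
|(h\circ s)'''|=\big|h'''(s)s'^3-3h''(s)ss'-h'(s)s'\big|\le\frac{2R\,s'^2}{\mu^2}+\frac{4|ss'|}\mu .
\]
Averaging over $k$ and using~\eqref{eq:second}, the third derivative of $g$ along the circle has magnitude at most $4R\theta/\mu^2+8\theta/\mu\le6R\theta/\mu^2$. By Taylor's theorem and~\eqref{eq:radius},
\[
|g(\exp_{\mb z}\mb\xi)-\wh g(\mb\xi)|\le R\theta\Delta^3/\mu^2\le\tau/2
\]
throughout the trust region. Since $\mb\xi_\star$ minimizes $\wh g$, it follows that
\begin{equation}\label{eq:compare}
g(\mb z^+)\le g(\mb z')+\tau\qquad\text{for every $\mb z'$ within geodesic distance $\Delta$ of $\mb z$.}
\end{equation}
If $\|\mb z\|_\infty^2\le1-\delta$, Theorem~\ref{thm:geometry} supplies such a point with $g(\mb z')\le g(\mb z)-2\tau$, so $\mb z$ is not stalled. Each step from a point that is not stalled lowers $g$ by at least $\tau$. As $0\le g\le1$, at most $1/\tau$ such steps occur in a row.
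\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trm}(b)]
Put $F_\star\doteq F(\pm\mb e_i)=\theta\psi(1)\le\theta$. We first bound $g$ at a stalled point $\mb z$. By~(a), some signed basis vector $\mb e\in\R^J$ has $\|\mb z-\mb e\|^2\le2\delta$. Let $\mb y=(1-\Delta)\mb z+\Delta\mb e$ and $\mb z'=\mb y/\|\mb y\|$. Then $1-2\delta\Delta\le\|\mb y\|^2\le1$. Also $\|\mb y-\mb z\|\le\sin\Delta$, so $\mb z'$ is within geodesic distance $\Delta$ of $\mb z$, and~\eqref{eq:compare} gives $g(\mb z')>g(\mb z)-2\tau$. Concavity of $\tanh$ on $[0,\infty)$ implies $h(at)\le a^2h(t)$ for $a\ge1$. With the convexity of $g$ on $\R^J$, this yields
\[
(1-2\delta\Delta)g(\mb z)-2\tau\le\|\mb y\|^2g(\mb z')\le g(\mb y)\le(1-\Delta)g(\mb z)+\Delta g(\mb e).
\]
Rearranging and using~\eqref{eq:close}, we get $(1-2\delta)g(\mb z)\le g(\mb e)+2\tau/\Delta\le F_\star+\lambda$. Hence $g(\mb z)\le F_\star+3\delta\theta$.

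By~\eqref{eq:compare}, a step from a stalled point raises $g$ by at most $\tau$, and all other steps lower $g$. So every iterate after the first stalled one has $g\le F_\star+3\delta\theta+\tau$, and hence $F\le F_\star+4\delta\theta$ by~\eqref{eq:close}. On the other hand, Lemma~\ref{lem:concave} and $\psi(0)=0$ give $\psi(s)\ge s\psi(1)+s(1-s)/100$ on $[0,1]$. Every unit vector $\mb z$ therefore satisfies
\[
F(\mb z)-F_\star\ge\frac{\E[S_{\mb z}(1-S_{\mb z})]}{100}
=\frac{\theta(1-\theta)}{100}\Big(1-\sum_iz_i^4\Big)\ge\frac\theta{150}\big(1-\|\mb z\|_\infty^2\big).
\]
The later iterates thus have $1-\|\mb z\|_\infty^2\le600\delta<0.01$.
\end{proof}

\section{Proof of the Rounding Lemma}\label{sec:pflp}
\begin{proof}[Proof of Lemma~\ref{lem:lp}]
Put $\mb w=\mb T^*\mb q$ and $\mb b=\mb T^{-1}\mb r$. The LP becomes the minimization of $N(\mb w)\doteq\frac1p\sum_k|\mb w^*\mb x_k|$ subject to $\ip{\mb b}{\mb w}=1$. Write $\mb w=w_i\mb e_i+\ol{\mb w}$ with $\ol{\mb w}\perp\mb e_i$, and likewise for $\mb b$. Considering $x_i=0$ and $x_i\ne0$ separately shows that
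\begin{equation}\label{eq:split}
|\mb w^*\mb x|\ge|w_i||x_i|+(1-2\cdot\mathbf 1_{x_i\ne0})\,|\ol{\mb w}^*\mb x| .
\end{equation}
For a unit vector $\mb v\perp\mb e_i$, independence and~\eqref{eq:mom} give $\E\chi_{i,\mb v}\ge(1-2\theta)\theta\sqrt{2/\pi}>0.26\,\theta$. On $\event$, the average of $\chi_{i,\mb v}$ is therefore at least $\theta/4$. Also $N(\mb e_i)$ is the average of $-\chi_{i,\mb e_i}$, whose expectation is $\theta\sqrt{2/\pi}$, so $0<N(\mb e_i)\le\theta$. Averaging~\eqref{eq:split} over the columns now gives
\[
N(\mb w)\ge N(\mb e_i)\big(|w_i|+\|\ol{\mb w}\|/4\big).
\]
By hypothesis, $\|\ol{\mb b}\|<1/5<|b_i|/4$. So every feasible $\mb w$ with $\ol{\mb w}\ne\mb 0$ satisfies
\[
1=\ip{\mb b}{\mb w}<|b_i|\big(|w_i|+\|\ol{\mb w}\|/4\big),
\]
and hence $N(\mb w)>N(\mb e_i)/|b_i|=N(\mb e_i/b_i)$. The only other feasible point is $\mb e_i/b_i$. It is thus the unique minimizer, and it corresponds to $\mb q=\mb q_i/b_i$.
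\end{proof}

\appendix
\section{Standard Tools Used in the Proofs}\label{app}
\begin{lemma}[Bernstein's inequality; {\cite[Theorem 2.10 and Corollary 2.11]{BLM}}]\label{lem:bern}
Let $W_1,\dots,W_p$ be i.i.d.\ real random variables with $\E|W_1|^m\le\frac{m!}2\sigma^2b^{m-2}$ for all integers $m\ge2$. Then for $t>0$,
\[
\mathbb P\Big[\Big|\frac1p\sum_kW_k-\E W_1\Big|\ge t\Big]\le2\exp\Big(-\frac{pt^2}{2\sigma^2+2bt}\Big).
\]
\end{lemma}

\begin{lemma}[Volume bound for nets; {\cite[Section 4.2]{Ver}}]\label{lem:net}
Every subset of a Euclidean ball of radius $\rho$ in $\R^n$ contains an $\varepsilon$-net of itself with at most $(1+2\rho/\varepsilon)^n$ points.
\end{lemma}

\end{document}
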